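\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}^1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ord}{ord}

\title{A short proof of the regularity of planar maximal distance minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A maximal distance minimizer is a shortest closed connected set $\Sigma\subset\R^2$ that comes within distance $r$ of every point of a given compact set $M$. Teplitskaya proved that such a set consists of finitely many arcs, that its tangent rays at any point make angles of at least $2\pi/3$, and that it is a regular tripod near every point with three tangent rays.

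We give a short self-contained proof of this theorem, for global and for local minimizers. The accumulation of branching points, which is the main difficulty, is excluded by a maximum principle for linear functions and one comparison with a broken line of three segments.
\end{abstract}

\section{Introduction}

Fix a compact set $M\subset\R^2$ and a number $r>0$. The \emph{energy} of a closed set $\Sigma\subset\R^2$ is
\[
F_M(\Sigma):=\max_{y\in M}\dist(y,\Sigma).
\]
A \emph{maximal distance minimizer}, or simply a \emph{minimizer}, is a set of least length $\Ha$ (one-dimensional Hausdorff measure) among the closed connected sets with $F_M\le r$. Its length is finite, so it is compact. Miranda, Paolini and Stepanov~\cite{MPS,PS} showed that minimizers exist and contain no loops.

The subject of this paper is the following result of Teplitskaya~\cite{T}, stated below as Theorem~\ref{main}. A planar minimizer is a finite union of arcs, its tangent rays at a point make angles of at least $2\pi/3$, and near a point with three tangent rays it consists of three segments. Average distance minimizers in the plane are also finite trees, by a theorem of Buttazzo and Stepanov~\cite{BS}. In contrast, a shortest connection of an infinite compact set may branch infinitely often~\cite{PST}.

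The proof in~\cite{T} classifies the energetic points of $\Sigma$ (those needed to keep the energy down) near a limit of such points. It establishes an approximate law of reflection, follows polygonal paths through a number of cases, and ends by counting weighted leaves of Steiner trees. Gordeev and Teplitskaya~\cite{GT} revised this work and extended the statement about angles to $\R^n$. These are the only proofs we know of. Finiteness for $n\ge3$ is listed as an open problem in~\cite{Topen}, and we do not address it.

Our proof needs no classification of points and no structure theory of Steiner trees. At small scales, each branch of $\Sigma$ issuing from a point $x$ is close to a segment, which we call horizontal. The empty discs touching the branch away from $x$ then lie almost exactly above or below it. Suppose that the branch has a steep tangent at some point, as it must next to a branching point. A maximum principle (Lemma~\ref{max}) yields one empty disc above the branch and one below it, touching it within some distance $d$ of this point. The steep part between them wastes a length comparable to $d$. But the two discs confine the branch to a thin strip over a distance much larger than $d$, and a broken line that visits both sides of this strip wastes much less. This contradiction is Lemma~\ref{flat}.

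Several ingredients come from earlier work. Corollary~\ref{point} and its use to bound angles are due to Gordeev and Teplitskaya~\cite{GT}, who refined a construction from~\cite{T}. Three further ideas go back to~\cite{T}: the near orthogonality in Lemma~\ref{orth}, the flattening of a zigzag that lies between empty discs, and the control of the direction of an arc through the points where empty discs touch it. Projection onto a half-plane is the classical proof of the convex hull property, and the excess is a standard tool of regularity theory. What we add is Lemmas~\ref{max} and~\ref{flat}, which replace the case analysis. No result about minimizers is used without proof.

Subsection~\ref{steiner} records the one fact we need about the Steiner problem. Section~\ref{notation} fixes the notation and recalls general properties of continua. Section~\ref{results} states the theorem, derives it from two lemmas, and then proves the lemmas.

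\subsection{Steiner problem}\label{steiner}

The Steiner problem asks for a shortest connected set containing given points; see~\cite{GP}. We use only the observation behind its $2\pi/3$ rule.

\begin{proposition}\label{fermat}
If the angle between unit vectors $e$ and $f$ is less than $2\pi/3$, then there is a point $c$ with $|c|<1$ and $|c|+|e-c|+|f-c|<2$.
\end{proposition}

\begin{proof}
We have $k:=|e+f|>1$. For $c=\lambda(e+f)$ with small $\lambda>0$, the sum equals $2-\lambda k(k-1)+O(\lambda^2)$.
\end{proof}

\section{Notations and definitions}\label{notation}

We write $B_\rho(x)$ for the open disc of radius $\rho$ centered at $x$. A \emph{continuum} is a compact connected set. An \emph{arc} is a continuous injective image of a segment, and a \emph{loop} is a homeomorphic image of a circle. Arcs are parametrized by length. A \emph{regular tripod} is a union of three segments with a common end and pairwise angles $2\pi/3$.

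\begin{definition}[see \cite{T,GT}]
A continuum $\Sigma$ of finite length with $F_M(\Sigma)\le r$ is a \emph{local minimizer} if there is $\varepsilon>0$ such that $\Ha(\Sigma)\le\Ha(\Sigma')$ for every continuum $\Sigma'$ with $F_M(\Sigma')\le r$ and $\diam(\Sigma\triangle\Sigma')\le\varepsilon$.
\end{definition}

Every minimizer is a local minimizer. From now on $\Sigma$ is a local minimizer that is not a single point, and we rescale so that $r=1$. A set is called \emph{small} if its diameter is at most $\varepsilon_0:=\min(\varepsilon/3,1/2)$.

\begin{definition}
A \emph{tangent ray} of $\Sigma$ at $x$ is a ray from $x$ whose direction is a limit of vectors $(x_k-x)/|x_k-x|$, where $x_k\in\Sigma\setminus\{x\}$ and $x_k\to x$. The \emph{order} $\ord_x\Sigma$ is the supremum of the number of arcs in $\Sigma$ that start at $x$ and pairwise meet only at $x$.
\end{definition}

\begin{definition}
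A unit vector $\nu$ is a \emph{normal} at $p\in\Sigma$ if the disc $B_{1/2}(p+\nu/2)$ misses $\Sigma$, that is,
\begin{equation}\label{normal}
\ip{\nu}{z-p}\le|z-p|^2\qquad\text{for all } z\in\Sigma.
\end{equation}
\end{definition}

These are proximal normals with a fixed radius. Condition~\eqref{normal} is closed in the pair $(p,\nu)$, so the points that have a normal form a closed set. It also implies that $\ip{\nu}{e}\le0$ for the direction $e$ of every tangent ray at $p$.

We use three standard facts about a continuum $\Sigma$ of finite length.
\begin{itemize}
\item[(a)] It is the image of a Lipschitz path~\cite[Theorem~4.4]{AO}. Hence any two of its points are joined by an arc in $\Sigma$, and the diameter of this arc can be made to tend to $0$ with the distance between the points~\cite[Chapter~VIII]{N}.
\item[(b)] For $\Ha$-almost every $x\in\Sigma$ one has $\Ha(\Sigma\cap B_\rho(x))\le2\rho+o(\rho)$ as $\rho\to0$~\cite[Theorem~6.2]{Mat}.
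\item[(c)] $\int_0^\rho\sharp(\Sigma\cap\partial B_t(x))\,dt\le\Ha(\Sigma\cap B_\rho(x))$ for all $x$ and $\rho$ (Eilenberg's inequality~\cite[2.10.25]{F}).
\end{itemize}

\begin{remark}\label{conn}
Let $D\neq\emptyset$ be relatively open in $\Sigma$ and let $T$ be a connected set containing $\overline D\setminus D$. Then $(\Sigma\setminus D)\cup T$ is connected. Indeed, an arc from a point of $\Sigma\setminus D$ to a point of $D$ first meets $\overline D$ at a point of $T$.
\end{remark}

Lemma~\ref{loops} will show that $\Sigma$ has no loops, so that the arc joining two of its points is unique. The remaining notions of this section are used only after that lemma.

Let $\gamma$ be an arc in $\Sigma$. The \emph{root} of a point $z\in\Sigma$ is the first point of $\gamma$ on an arc going from $z$ to $\gamma$; a point of $\gamma$ is its own root. By~(a), the root depends continuously on $z$ and is locally constant off $\gamma$.

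\begin{definition}
For $s<t$ let $P^\circ(s,t)$ be the set of points of $\Sigma$ whose root lies in $\gamma((s,t))$. The set $P(s,t):=P^\circ(s,t)\cup\{\gamma(s),\gamma(t)\}$ is called a \emph{piece}, and $\gamma(s)$, $\gamma(t)$ are its \emph{ends}.
\end{definition}

Thus a piece is a subarc together with everything that hangs from its interior. The set $P^\circ(s,t)$ is relatively open in $\Sigma$, and its closure is the continuum $P(s,t)$. By Remark~\ref{conn}, $\Sigma$ stays connected if we replace a piece with any continuum containing its ends.

\begin{remark}\label{nbhd}
Let $m=\ord_x\Sigma$ be finite, and let $\gamma_1,\dots,\gamma_m$ be arcs with $\gamma_i(0)=x$ that pairwise meet only at $x$. Then for every small $t>0$ the corresponding pieces $P_1(0,t),\dots,P_m(0,t)$ together form a neighbourhood of $x$ in $\Sigma$. Indeed, a point $z\ne x$ cannot have root $x$ on every $\gamma_i$, since the arc from $x$ to $z$ would then enlarge the family. And if $z$ is close to $x$, its root on each $\gamma_i$ lies in $\gamma_i([0,t))$.
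\end{remark}

\section{Results}\label{results}

\subsection{The main theorem}

\begin{theorem}[Teplitskaya~\cite{T}]\label{main}
Let $\Sigma$ be a minimizer, or a local minimizer, for a compact set $M\subset\R^2$, and suppose that $\Sigma$ is not a single point. Then:
\begin{itemize}
\item[(i)] finitely many arcs have union $\Sigma$;
\item[(ii)] any two distinct tangent rays at a point of $\Sigma$ make an angle of at least $2\pi/3$;
\item[(iii)] no point has more than three tangent rays, and near a point with exactly three, $\Sigma$ coincides with a regular tripod centered at that point.
\end{itemize}
\end{theorem}

\begin{proof}
Let $x\in\Sigma$. By Lemma~\ref{angles}, $m:=\ord_x\Sigma\le3$. Take arcs $\gamma_1,\dots,\gamma_m$ as in Remark~\ref{nbhd}. By Lemma~\ref{arc}, for small $t$ the piece $P_i(0,t)$ is just the arc $\gamma_i([0,t])$, and this arc has a one-sided tangent at $x$. So $x$ has a neighbourhood in $\Sigma$ that is a union of $m$ arcs, and compactness gives~(i). The tangent rays at $x$ are exactly the one-sided tangents of these arcs. Hence (ii) and (iii) follow from Lemma~\ref{angles}.
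\end{proof}

In the neighbourhood just described, all points close to $x$ and different from it have order $2$. We therefore also obtain the following.

\begin{corollary}
A local minimizer is homeomorphic to a finite tree with vertices of degree at most $3$.
\end{corollary}

\subsection{Lemmas}

The set $M$ enters the proof only through the following computation.

\begin{lemma}\label{cover}
Let $y\in M$ and let $p$ be a point of $\Sigma$ nearest to $y$. Suppose that $|p-q|\le1/2$ and $|y-q|>1+h$ for some $q\in\R^2$ and $h\ge0$. Then $\nu:=(y-p)/|y-p|$ is a normal at $p$, and
\[
\ip{\nu}{p-q}+|p-q|^2>h.
\]
\end{lemma}

\begin{proof}
The number $t:=|y-p|$ lies in $(1/2,1]$. The disc $B_t(y)$ misses $\Sigma$ and contains $B_{1/2}(p+\nu/2)$, so $\nu$ is a normal. The inequality follows from $t\le1$ and
\[
1+2h<|y-q|^2=t^2+2t\ip{\nu}{p-q}+|p-q|^2\le1+2t\big(\ip{\nu}{p-q}+|p-q|^2\big).\qedhere
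\]
\end{proof}

\begin{lemma}[comparison]\label{compare}
Let $D$ be relatively open in $\Sigma$ and let $T$ be compact, with $D\cup T$ small and $(\Sigma\setminus D)\cup T$ connected. Let $q_+,q_-\in T$ and $0\le h\le\varepsilon_0$. Suppose that for every $p\in D$ and every normal $\nu$ at $p$ there is $q\in\{q_+,q_-\}$ with
\[
\ip{\nu}{p-q}+|p-q|^2\le h.
\]
Then $\Ha(D)\le\Ha(T)+16h$.
\end{lemma}

\begin{proof}
Add to $(\Sigma\setminus D)\cup T$ the two circles $\partial B_h(q_\pm)$ and one radius of each. The added length is at most $16h$, and the resulting continuum $\Sigma'$ satisfies $\diam(\Sigma\triangle\Sigma')\le3\varepsilon_0\le\varepsilon$. It remains to check that $F_M(\Sigma')\le1$.

Let $y\in M$ and let $p$ be a point of $\Sigma$ nearest to $y$. If $p\notin D$, then $p\in\Sigma'$. If $p\in D$, then Lemma~\ref{cover} and the hypothesis give $|y-q|\le1+h$ for some $q\in\{q_+,q_-\}$. So $y$ is within distance $1$ of $q$ or of $\partial B_h(q)$.
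\end{proof}

\begin{lemma}\label{orth}
Fix $x\in\Sigma$. Then $\ip{\nu}{p-x}=o(|p-x|)$ as $p\to x$ in $\Sigma$, uniformly over the normals $\nu$ at $p$.
\end{lemma}

\begin{proof}
Let $p_k\to x$, $p_k\neq x$, and let $\nu_k$ be a normal at $p_k$. Passing to a subsequence, assume that $\nu_k\to\nu$ and $(p_k-x)/|p_k-x|\to e$. Since $\nu$ is a normal at $x$, we have $\ip{\nu}{e}\le0$. The inequality $\ip{\nu_k}{x-p_k}\le|x-p_k|^2$ gives $\ip{\nu}{e}\ge0$. So $\ip{\nu}{e}=0$.
\end{proof}

By Lemma~\ref{orth}, we may apply Lemma~\ref{compare} in a disc of radius $\rho$ about $x$ with $q_+=q_-=x$ and $h=o(\rho)$. This gives the following.

\begin{corollary}\label{point}
Fix $x\in\Sigma$. Let $D$ be relatively open in $\Sigma$ and let $T\ni x$ be compact, with $D\cup T\subset\overline{B_\rho(x)}$ and $(\Sigma\setminus D)\cup T$ connected. Then $\Ha(D)\le\Ha(T)+o(\rho)$ as $\rho\to0$, uniformly in $D$ and $T$.
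\end{corollary}

\begin{lemma}\label{loops}
$\Sigma$ contains no loops.
\end{lemma}

\begin{proof}
A loop has positive length, so it contains a point $x$ as in~(b). By~(c) there are arbitrarily small $\rho$ for which $\partial B_\rho(x)$ contains at most two points of $\Sigma$. The loop then crosses this circle at exactly two points $u$ and $v$, and joins them outside the disc. By Remark~\ref{conn}, Corollary~\ref{point} applies to $D=\Sigma\cap B_\rho(x)$ and the segment $T=[xu]$. It gives $2\rho\le\Ha(D)\le\rho+o(\rho)$, which is absurd.
\end{proof}

\begin{lemma}[maximum principle]\label{max}
Let $P$ be a small piece and $e$ a unit vector. Suppose that the maximum $m$ of $\ip{e}{\cdot}$ on $P$ is not attained at an end of $P$. Then it is attained at a point that has a normal $\nu$ with $\ip{\nu}{e}\ge0$.

In particular, a small piece is a segment if none of its points, except possibly the ends, has a normal.
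\end{lemma}

\begin{proof}
Let $\varphi$ be the nearest point projection onto the half-plane $\{\ip{e}{\cdot}\le m-h\}$, where $h\in(0,\varepsilon_0)$ is so small that $\varphi$ fixes the ends of $P$. The map $\varphi$ is $1$-Lipschitz. The piece $P$ contains an arc that crosses the strip $\{m-h\le\ip{e}{\cdot}\le m\}$ and stays in it, and $\varphi$ strictly shortens this arc. Hence $\Ha(\varphi(P))<\Ha(P)$.

Replacing $P$ with $\varphi(P)$ thus gives a shorter continuum. By local minimality, some $y\in M$ is at distance greater than $1$ from it. Let $p$ be a point of $\Sigma$ nearest to $y$. Then $p\in P$ and $\varphi(p)=p-\lambda e$ with $0<\lambda\le h$. Lemma~\ref{cover} with $q=\varphi(p)$ gives a normal $\nu$ at $p$ with $\lambda\ip{\nu}{e}+\lambda^2>0$. So $\ip{\nu}{e}>-h$ and $\ip{e}{p}>m-h$. Let $h\to0$ and take a limit point of the pairs $(p,\nu)$.

If no point other than the ends has a normal, then every linear function attains its maximum on $P$ at an end. So $P$ lies in the segment joining its ends and, being connected, equals it.
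\end{proof}

For an arc $\gamma$ in $\Sigma$ with $\gamma(0)=x$ and for $t>0$, we write
\[
\omega(t):=\frac{\gamma(t)-x}{|\gamma(t)-x|}.
\]

\begin{lemma}\label{straight}
Let $\gamma$ be an arc in $\Sigma$ with $\gamma(0)=x$. As $t\to0$, we have $\Ha(P(0,t))=t+o(t)$ and
\[
z=x+s\,\omega(t)+o(t)
\]
uniformly in $z\in P(0,t)$, where $\gamma(s)$ is the root of $z$.
\end{lemma}

\begin{proof}
The sets $P^\circ(0,t)$ decrease to the empty set, so $L:=\Ha(P(0,t))\to0$. The piece lies in $\overline{B_L(x)}$. Comparing it with the segment $[x\gamma(t)]$ by Corollary~\ref{point}, we get
\[
|\gamma(t)-x|\le t\le L\le|\gamma(t)-x|+o(L).
\]
So $L$ and $|\gamma(t)-x|$ are both $t+o(t)$. Consequently $|z-\gamma(s)|\le L-t=o(t)$, and by the Cauchy--Schwarz inequality
\[
|\gamma(s)-x-s\,\omega(t)|^2\le t\int_0^t|\gamma'-\omega(t)|^2=2t\big(t-|\gamma(t)-x|\big)=o(t^2).\qedhere
\]
\end{proof}

\begin{lemma}\label{angles}
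If two arcs $\gamma_1,\gamma_2$ in $\Sigma$ start at $x$ and meet only there, then
\[
\liminf_{t\to0}\angle(\omega_1(t),\omega_2(t))\ge2\pi/3.
\]
Moreover, $\ord_x\Sigma\le3$, and if $\ord_x\Sigma=3$, then near $x$ the set $\Sigma$ is a regular tripod centered at $x$.
\end{lemma}

\begin{proof}
Put $x$ at the origin. Suppose that $\omega_1(t)\to e$ and $\omega_2(t)\to f$ along a sequence $t\to0$, where $\angle(e,f)<2\pi/3$. Take $c$ from Proposition~\ref{fermat}. Let $D=P_1^\circ(0,t)\cup P_2^\circ(0,t)$, and let $T$ consist of the segments from $tc$ to $0$, $\gamma_1(t)$ and $\gamma_2(t)$. By Lemma~\ref{straight}, $D\cup T\subset\overline{B_{2t}(0)}$ for small $t$, and $\Ha(T)/t$ tends to a limit less than $2$. Since $\Ha(D)\ge2t$, this contradicts Corollary~\ref{point}.

Four unit vectors in the plane cannot have pairwise angles at least $2\pi/3$, so $\ord_x\Sigma\le3$. If the order is $3$, then along a subsequence the three vectors $\omega_i(t)$ converge to directions of tangent rays with pairwise angles $2\pi/3$. No unit vector has a nonpositive scalar product with all three. So there is no normal at $x$, and hence none near $x$. By Lemma~\ref{max} the three pieces $P_i(0,t)$ are segments for small $t$, and Remark~\ref{nbhd} finishes the proof.
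\end{proof}

The next lemma is the heart of the proof. It says that an almost straight piece with almost vertical normals has no steep tangent at its middle.

\begin{lemma}\label{flat}
For every $\theta\in(0,\pi/4)$ there is $\delta>0$ with the following property. Let $0<\rho\le\delta$, let $\gamma$ be an arc in $\Sigma$ whose domain contains $[-\rho,\rho]$, and let $e_1,e_2$ be an orthonormal basis. Define the \emph{excess}
\[
E(s):=\Ha(P(-s,s))-\ip{\gamma(s)-\gamma(-s)}{e_1},\qquad0<s\le\rho.
\]
Suppose that $E(\rho)\le\delta\rho$, and that every normal at a point of $P(-\rho,\rho)$ is within distance $\delta$ of $e_2$ or of $-e_2$. If $\gamma'(0)$ exists and is a unit vector, then $\angle(\gamma'(0),e_1)\le\theta$.
\end{lemma}

\begin{proof}
Throughout, $\delta$ is sufficiently small in terms of $\theta$ and $\varepsilon_0$. Note that $\Ha(P(-\rho,\rho))\le2\rho+E(\rho)\le3\delta$. We write $z=(z_1,z_2)$ in the basis $e_1,e_2$, with the origin at $\gamma(0)$, and let $\ell(z)$ be the length of the arc in $\Sigma$ from $0$ to $z$. Put
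\[
\sigma:=\sin\theta,\qquad n:=(-\sin\theta,\cos\theta).
\]
Suppose that the conclusion fails. Replacing $e_2$ with $-e_2$ if necessary, we may assume that $\gamma'(0)$ has polar angle in $(\theta,\pi]$. Then $\ip{n}{\gamma'(0)}>0$.

\medskip
\emph{Step 1. A steep displacement costs excess.} We claim that for $0<s\le\rho$
\begin{equation}\label{cost}
\ell(z)\le\frac{4}{\sigma^2}E(s)\quad\text{if } z\in P(0,s),\ \ip{n}{z}\ge0,\quad\text{or if } z\in P(-s,0),\ \ip{n}{z}\le0.
\end{equation}
The excess is a sum of two nonnegative terms:
\[
E(s)=\int_{-s}^{s}\big(1-\ip{\gamma'}{e_1}\big)+\Ha\big(P(-s,s)\setminus\gamma\big).
\]
Every unit vector $\tau$ satisfies
\[
\ip{n}{\tau}\le-\sigma+|\tau-e_1|\le-\frac\sigma2+\frac{|\tau-e_1|^2}{2\sigma}=-\frac\sigma2+\frac{1-\ip{\tau}{e_1}}{\sigma}.
\]
Let $z\in P(0,s)$ have root $\gamma(\lambda)$, and let $\mu=\ell(z)-\lambda$ be the length of the arc from the root to $z$. Then $\mu$ is at most the second term of $E(s)$, so
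\[
\ip{n}{z}\le\int_0^\lambda\ip{n}{\gamma'}+\mu
\le-\frac\sigma2\,\ell(z)+\frac1\sigma\int_0^\lambda\big(1-\ip{\gamma'}{e_1}\big)+\Big(1+\frac\sigma2\Big)\mu
\le-\frac\sigma2\,\ell(z)+\frac2\sigma E(s).
\]
The same bound holds for $-\ip{n}{z}$ when $z\in P(-s,0)$. This proves~\eqref{cost}.

\medskip
\emph{Step 2. An upward and a downward normal.} Since $\ell(\gamma(\rho))=\rho>4E(\rho)/\sigma^2$, \eqref{cost} gives $\ip{n}{\gamma(\rho)}<0$. On the other hand, $\ip{n}{\gamma(t)}>0$ for small $t>0$. So the maximum of $\ip{n}{\cdot}$ on $P(0,\rho)$ is positive and is not attained at an end. By Lemma~\ref{max}, it is attained at a point $b$ with a normal $\nu_b$ such that $\ip{\nu_b}{n}\ge0$. This normal cannot be $\delta$-close to $-e_2$, so $|\nu_b-e_2|\le\delta$. In the same way, the minimum of $\ip{n}{\cdot}$ on $P(-\rho,0)$ is negative and is attained at a point $a$ with a normal $\nu_a$ such that $|\nu_a+e_2|\le\delta$.

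Put
\[
d:=\max(\ell(a),\ell(b))>0,\qquad s:=d/\sqrt\delta.
\]
By~\eqref{cost}, $d\le4\delta\rho/\sigma^2$, so $s\le\rho$. Since $d<s$, we have $a\in P(-s,0)$ and $b\in P(0,s)$. Using~\eqref{cost} again, we get
\begin{equation}\label{lower}
E(s)\ge\sigma^2d/4.
\end{equation}

\medskip
\emph{Step 3. The competitor.} Put
\[
P:=P(-s,s),\quad u:=\gamma(-s),\quad v:=\gamma(s),\quad w:=v_1-u_1,\quad L:=\Ha(P),\quad H:=\sqrt\delta\,L.
\]
Then $E(s)=L-w$, $\diam P\le L\le3\delta$, and $d=\sqrt\delta\,s\le H/2$. For $z\in P$, inequality~\eqref{normal} at $b$ gives
\[
z_2\le b_2+\ip{\nu_b}{z-b}+\delta L\le d+L^2+\delta L\le H/2+4\delta L\le H.
\]
Likewise, the normal at $a$ gives $z_2\ge-H$.

Let $T$ be the broken line with successive vertices
\[
u,\qquad q_+:=(u_1+w/3,\,H),\qquad q_-:=(u_1+2w/3,\,-H),\qquad v.
\]
Each of its three segments has width $|w|/3$ and height at most $2H$, so $\Ha(T)\le\sqrt{w^2+36\delta L^2}$. Also $\diam(P\cup T)\le L+2H\le2L$. If $\nu$ is a normal at $p\in P$, choose the sign so that $\nu$ is $\delta$-close to $\pm e_2$. As $\ip{\pm e_2}{p-q_\pm}\le0$, we have
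\[
\ip{\nu}{p-q_\pm}+|p-q_\pm|^2\le2\delta L+4L^2\le14\delta L.
\]
Lemma~\ref{compare} with $D=P^\circ(-s,s)$ and $h=14\delta L$ now yields
\[
L\le\sqrt{w^2+36\delta L^2}+224\,\delta L.
\]
Hence $w^2\ge(1-484\delta)L^2$. Since $|w|\le L$, it follows that $|w|\ge(1-484\delta)L\ge L/2$.

Finally, $w$ is positive. Indeed, by the choice of $a$ and $b$ we have $\ip{n}{v-u}\le\ip{n}{b-a}\le2d$, so
\[
-\sigma w=\ip{n}{v-u}-(v_2-u_2)\cos\theta\le2d+2H\le3\sqrt\delta\,L<\sigma L/2,
\]
which excludes $w\le-L/2$. Therefore $L\le2w\le4s$ and
\[
E(s)=L-w\le484\,\delta L\le2000\,\delta s=2000\sqrt\delta\,d.
\]
For small $\delta$ this contradicts~\eqref{lower}.
\end{proof}

\begin{lemma}\label{arc}
Let $\gamma$ be an arc in $\Sigma$ with $\gamma(0)=x$. Then $P(0,t)=\gamma([0,t])$ for all small $t>0$, and $\omega(t)$ has a limit as $t\to0$.
\end{lemma}

\begin{proof}
Put $x$ at the origin. By Lemma~\ref{straight} for $P(0,2t)$, every $z\in P(t/2,3t/2)$ with root $\gamma(s)$ equals $s\,\omega(2t)+o(t)$. In particular $\omega(t)=\omega(2t)+o(1)$. Consequently
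\[
\frac{z}{|z|}=\omega(t)+o(1),\qquad\gamma(3t/2)-\gamma(t/2)=t\,\omega(t)+o(t),\qquad\Ha(P(t/2,3t/2))=t+o(t),
\]
where the last equality holds because $\Ha(P(0,2t)\setminus\gamma)=o(t)$. By the first equality and Lemma~\ref{orth}, all normals $\nu$ at points of this piece satisfy $\ip{\nu}{\omega(t)}=o(1)$. So for any $\theta$ and all small $t$, Lemma~\ref{flat} applies to the arc $\gamma(t+\cdot)$ with $\rho=t/2$ and $e_1=\omega(t)$. We conclude that
\begin{equation}\label{radial}
\angle(\gamma'(t),\omega(t))\to0\quad\text{as } t\to0
\end{equation}
through the values of $t$ at which $\gamma'(t)$ exists and is a unit vector.

\medskip
\emph{No branching.} Suppose that $\gamma(t)$ is an interior point of $\gamma$ and is the root of a point outside $\gamma$. By Lemma~\ref{angles} it is the center of a regular tripod, so $\gamma'$ turns by $\pi/3$ at $t$. Since $\omega$ is continuous at $t$, this contradicts~\eqref{radial} if $t$ is small. Hence $P(0,t)=\gamma([0,t])$ for small $t$.

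\medskip
\emph{The tangent.} If $\gamma(t)$ has no normal for all small $t>0$, then $\gamma$ begins with a segment by Lemma~\ref{max}, and we are done. Otherwise, for small $t$ let $t^*\in(0,t]$ be the largest parameter at which $\gamma$ has a normal. If $t^*<t$, then $\gamma([t^*,t])$ is a segment by Lemma~\ref{max}. By~\eqref{radial} and the continuity of $\omega$, its direction differs by $o(1)$ from both $\omega(t^*)$ and $\omega(t)$. So in all cases $\omega(t)-\omega(t^*)\to0$.

The limit points of $\omega(t)$ as $t\to0$ form a nonempty connected subset $I$ of the unit circle. Let $e\in I$. Then $e=\lim\omega(t_k^*)$ for some $t_k\to0$. A subsequence of normals at the points $\gamma(t_k^*)$ converges to a normal $\nu$ at $x$, and $\ip{\nu}{e}=0$ by Lemma~\ref{orth}. As $\ip{\nu}{\cdot}\le0$ on all of $I$, the point $e$ is not interior to $I$ in the circle. Thus $I$ is connected and has empty interior, so it is a single point.
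\end{proof}

\begin{remark}
The same lemmas give two refinements from~\cite{T,GT}. Lemma~\ref{straight} and Remark~\ref{nbhd} show that $\Ha(\Sigma\cap B_\rho(x))=\ord_x\Sigma\cdot\rho+o(\rho)$. By~\eqref{radial} and Lemma~\ref{arc}, $\gamma'(t)$ tends to the direction of the tangent at $x$ as $t\to0$ outside a null set, so one-sided tangents are continuous from the corresponding side.
\end{remark}

\end{document}
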